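\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\bdry}{\partial_\infty\wt S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fT}{\mathfrak T}

\title[Tree-type sequences without mutations]{Tree-type sequences of Hitchin representations without mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

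\begin{document}

\begin{abstract}
Martone defined \emph{tree-type} sequences in the Hitchin component of a closed surface by conditions on their rescaled Fock-Goncharov coordinates. He proved that such a sequence admits a maximal geodesic lamination with asymptotically trivial triangle parameters and asymptotically non-negative shears, and that these shears compute the growth of the Hilbert length inside each pair of pants. We give short proofs of both theorems, based on Cramer's rule in the plane. For curves that cross the pants decomposition, the length formula was stated for $\mathrm{PSL}_3(\R)$. We show that it fails in the stated generality, and we prove a corrected version for every $\mathrm{PSL}_m(\R)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a closed, connected, oriented surface $S$ of genus at least two. Composing hyperbolic holonomies with the irreducible representation $\mathrm{PSL}_2(\R)\to\mathrm{PSL}_m(\R)$ places the Teichm\"uller space of $S$ inside a component $\mathsf{Hit}_m(S)$ of the $\mathrm{PSL}_m(\R)$-character variety, the \emph{Hitchin component} \cite{Hit92}. Diverging sequences of hyperbolic structures give rise to actions of $\pi_1(S)$ on trees. In $\mathsf{Hit}_m(S)$ one obtains actions on Euclidean buildings instead \cite{Par12}, and it is natural to ask which sequences still behave as in rank one.

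Martone \cite{Mar19} addressed this question using the coordinates of Fock-Goncharov \cite{FG06} and Bonahon-Dreyer \cite{BD14}. A pants decomposition $\cP$ of $S$ extends to a standard maximal geodesic lamination $\kappa$, whose \emph{closed leaves} are the curves of $\cP$ and whose \emph{open leaves} cut each pair of pants into two ideal triangles. A Hitchin representation $\rho$ has \emph{triangle parameters} $\tau^{abc}(\rho,t)$ for each triangle $t$, and \emph{shears} $\sigma^1(\rho,e),\dots,\sigma^{m-1}(\rho,e)$ for each leaf $e$. The shears of the closed leaves depend on a family $\cK$ of small transverse arcs. The definitions are recalled in \S\ref{sec:coords}.

\begin{defin}[{\cite[Definition 3.1]{Mar19}}]\label{def:tree}
Let $r_n>0$ tend to $0$. A sequence $(\rho_n)$ in $\mathsf{Hit}_m(S)$ is of \emph{tree-type}, with scaling sequence $(r_n)$, if the following hold.
\begin{itemize}
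\item[(A)] All the sequences $r_n\tau^{abc}(\rho_n,t)$, with $t$ a triangle of $\kappa$, tend to $0$.
\item[(B)] For each open leaf $e$ of $\kappa$, the $m-1$ limits $\lim_n r_n\sigma^a(\rho_n,e)$ exist, and they are all $\geq0$ or all $\leq 0$.
\end{itemize}
\end{defin}

Our purpose is to give simple proofs of the main results of \cite{Mar19}. The first of them removes the negative shears.

\begin{thm}[Theorem \ref{thm:pref}; {\cite[Theorem 1.3]{Mar19}}]\label{intro:pref}
For every sequence $(\rho_n)$ of tree-type there is a maximal geodesic lamination $\lambda^+$ extending $\cP$ such that
\[
\lim_n r_n\tau^{abc}(\rho_n,t)=0\quad\text{and}\quad\lim_n r_n\sigma^a(\rho_n,e)\geq0
\]
for all triangles $t$ and open leaves $e$ of $\lambda^+$, and for all indices.
\end{thm}

The difficulty is to show that (A) survives a diagonal flip. In \cite{Mar19} the flip is factored into cluster mutations, and the coordinates are followed through the resulting quivers. We write down the answer instead. After a normalization, all the determinants $\Delta(a,b,c,d)$ of the four flags involved are asymptotic to $\varphi(b+c)$, for a function $\varphi$ of one variable. Condition (B) says that $\varphi$ is asymptotically log-concave, which is exactly what this formula needs in order to satisfy the Pl\"ucker relation.

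The second result concerns lengths. Let $\lambda_1>\dots>\lambda_m$ be the moduli of the eigenvalues of $\rho(c)$, for a non-trivial conjugacy class $c$ in $\pi_1(S)$. The \emph{simple root lengths} and the \emph{Hilbert length} of $c$ are
\[
\ell_a(\rho,c)=\log\frac{\lambda_a}{\lambda_{a+1}},\qquad \ell_H(\rho,c)=\log\frac{\lambda_1}{\lambda_m}.
\]
We put $\sigma=\sigma^1+\dots+\sigma^{m-1}$, and we write $\wt\lambda^+$ for the lift of $\lambda^+$ to the universal cover $\wt S$.

\begin{thm}[Theorem \ref{thm:length}.a; {\cite[Theorem 1.4]{Mar19}}]\label{intro:pants}
Let $(\rho_n)$ be of tree-type and let $c$ lie in a pair of pants of $\cP$. There is a finite set $\cE$ of leaves of $\wt\lambda^+$ such that
\begin{equation}\label{eq:main}
\lim_n r_n\Big(\ell_H(\rho_n,c)-\sum_{e\in\cE}\sigma(\rho_n,e)\Big)=0.
\end{equation}
\end{thm}

Finally, \cite[Theorem 1.5]{Mar19} asserts the same formula for \emph{every} $c$ when $m=3$, under hypotheses \eqref{eq:hyp} below. We do not prove that assertion, because it is false as stated: Appendix \ref{sec:example} gives a Fuchsian counterexample. The shears of the closed leaves occur among the coordinates of the polygon used in \cite[\S5.2]{Mar19} only when $c$ can be made to follow the arcs of $\cK$ without backtracking. We call such a class \emph{adapted} (Definition \ref{def:adapted}). For adapted classes we prove the formula with no restriction on $m$, whereas the case $m>3$ was left open in \cite{Mar19}.

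\begin{thm}[Theorem \ref{thm:length}.b]\label{intro:closed}
Let $(\rho_n)$ be of tree-type in $\mathsf{Hit}_m(S)$. Suppose that there is $C>0$ such that, for all closed leaves $\eta$ of $\lambda^+$, all $a$ and all $n$,
\begin{equation}\label{eq:hyp}
\ell_a(\rho_n,\eta)>C\quad\text{and}\quad\liminf_n r_n\sigma^a(\rho_n,\eta)\geq0.
\end{equation}
Then every adapted class $c$ satisfies \eqref{eq:main} for a finite set $\cE$ of leaves of $\wt\lambda^+$.
\end{thm}

The only external input in the proofs of these three theorems is the existence of the positive limit map, Theorem \ref{thm:limit}.

\begin{remark}[Earlier work]
The lamination $\lambda^+$, the use of the length relations of \cite{BD14} to construct it, and the idea of estimating a product of non-negative matrices by a corner entry all come from \cite{Mar19}. The Pl\"ucker relation \eqref{eq:oct} is the octahedron recurrence. It appears for flags in \cite[\S\S9--10]{FG06}, and its tropical form is studied in \cite{KTW04,HK06}. The changes of basis in \S\ref{ssec:frames} are a version of the snake calculus of \cite[\S9]{FG06}, for which we need no explicit formulas. What we add is the closed form in Lemma \ref{lem:flip}, the eigenvector argument of Lemma \ref{lem:closed}, which replaces the computation for $m=3$ in \cite[Theorem 5.6]{Mar19}, and the counterexample.

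Limits of Fock-Goncharov coordinates are interpreted in buildings in \cite{Par15} for $m=3$ and in \cite{Mar18} in general. Holonomies across infinitely many leaves are described by infinite products in \cite{BD17}, and positivity of such products is used in \cite{Gup26}. For degenerations from the point of view of geodesic currents, see \cite{BIPP17,Rei25}.
\end{remark}

\section{Flags, laminations and coordinates}\label{sec:coords}

\subsection{Determinants of flags}

Identify $\bigwedge^m\R^m$ with $\R$. Given complete flags $F_1,\dots,F_k$ in $\R^m$, choose non-zero elements $f_i^a\in\bigwedge^aF_i^{(a)}$ for $0\leq a\leq m$. In particular $f_i^0$ is an arbitrary non-zero scalar. Put
\[
w(a_1,\dots,a_k)=f_1^{a_1}\wedge\dots\wedge f_k^{a_k},
\]
and write $\Delta$ in place of $w$ when $\sum a_i=m$. The flags are \emph{generic} if $w\neq0$ whenever $\sum a_i\leq m$.

The \emph{triple ratios} of a generic triple, indexed by $a,b,c\geq1$ with $a+b+c=m$, are
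\[
T^{abc}=\frac{\Delta(a+1,b,c-1)\,\Delta(a,b-1,c+1)\,\Delta(a-1,b+1,c)}{\Delta(a-1,b,c+1)\,\Delta(a,b+1,c-1)\,\Delta(a+1,b-1,c)}.
\]
The \emph{double ratios} of a generic quadruple, indexed by $1\leq a\leq m-1$, are
\begin{equation}\label{eq:double}
D^a=-\frac{w_a\wedge f_2^1}{w_a\wedge f_4^1}\cdot\frac{w_{a-1}\wedge f_4^1}{w_{a-1}\wedge f_2^1}
=\frac{\Delta(m-a-1,1,a,0)\,\Delta(m-a,0,a-1,1)}{\Delta(m-a-1,0,a,1)\,\Delta(m-a,1,a-1,0)},
\end{equation}
where $w_j=f_1^{m-1-j}\wedge f_3^j$. Neither kind of ratio depends on the choice of the $f_i^a$. Permuting three flags permutes their triple ratios and possibly inverts them. Moreover $D^a(F_3,F_4,F_1,F_2)=D^{m-a}(F_1,F_2,F_3,F_4)$.

\begin{lem}\label{lem:cramer}
Take $k=3$ or $4$ generic flags and a multi-index $\alpha$ of sum $m-2$. Let $W_i$ be the value of $w$ at $\alpha$ with the $i$-th entry raised by one, and let $\Delta_{ij}$ be the value of $\Delta$ at $\alpha$ with the $i$-th and $j$-th entries raised by one. Then
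\begin{align}
\Delta_{13}W_2&=\Delta_{23}W_1+\Delta_{12}W_3,\label{eq:three}\\
\Delta_{13}\Delta_{24}&=\Delta_{23}\Delta_{14}+\Delta_{12}\Delta_{34}\qquad(k=4).\label{eq:oct}
\end{align}
\end{lem}

\begin{proof}
Write $f_i^{a_i+1}=f_i^{a_i}\wedge v_i$ and $u_i=(-1)^{a_{i+1}+\dots+a_k}v_i$. Then $W_i=w(\alpha)\wedge u_i$, and $\Delta_{ij}=w(\alpha)\wedge u_i\wedge u_j$ for $i<j$. So \eqref{eq:three} is Cramer's rule for $u_1,u_2,u_3$ in the plane $\R^m/\sum_iF_i^{(a_i)}$. Wedging it with $u_4$ gives \eqref{eq:oct}.
\end{proof}

\begin{thm}[Labourie \cite{Lab06}, Fock-Goncharov \cite{FG06}; see also \cite{BD14}]\label{thm:limit}
A Hitchin representation $\rho$ has an equivariant map $\xi$ from $\bdry$ to the space of complete flags, with the following properties.
\begin{enumerate}[(i)]
\item Distinct points have generic flags. The triple ratios of three distinct points are positive, and so are the double ratios of four cyclically ordered points.
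\item For $\gamma\neq1$, the eigenvalues of $\rho(\gamma)$ are real, with distinct moduli $\lambda_1>\dots>\lambda_m$. At the attracting (resp.\ repelling) fixed point of $\gamma$, the subspace $\xi^{(a)}$ is the sum of the eigenlines of the $a$ largest (resp.\ smallest) moduli.
\end{enumerate}
\end{thm}

We normalize $\lambda_1\cdots\lambda_m=1$. We write $f_x^a$ for the elements attached to $\xi(x)$, and we abbreviate $D^a(\xi(x_1),\dots,\xi(x_4))$ to $D^a(x_1,\dots,x_4)$.

\subsection{Laminations and shears}\label{ssec:lam}

Give $S$ an auxiliary hyperbolic metric. The maximal laminations we consider consist of the closed geodesics of $\cP$ and of three open leaves in each pair of pants. For the standard lamination $\kappa$, one open leaf joins each two of the three boundary components.

The open leaves always spiral in the following sense. Let $\wt\eta$ be a lift of a closed leaf, oriented from $q$ to $p$. The leaves accumulating on its left side form a \emph{fan} $(p,y_j)_{j\in\Z}$, where each $(p,y_j,y_{j+1})$ is a triangle of the lamination and $y_j\to q$ as $j\to+\infty$. Symmetrically, on its right side there is a fan $(q,z_j)_{j\in\Z}$ with $z_j\to p$.

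The triangle parameters of a triangle are the logarithms of the triple ratios of its vertices. An oriented lift of an open leaf $e$, going from $x_3$ to $x_1$, is the diagonal of a quadrilateral formed by two triangles. If $x_1,x_2,x_3,x_4$ are its vertices in counter-clockwise order, then
\[
\sigma^a(e)=\log D^a(x_1,x_2,x_3,x_4).
\]
For each closed leaf $\eta$, the family $\cK$ contains a small arc crossing it. Index the two fans so that a lift of this arc goes from the triangle $(p,y_0,y_1)$ to the triangle $(q,z_0,z_1)$. It then crosses $\wt\eta$ and the leaves $(p,y_j)$ and $(q,z_j)$ with $j\geq1$, and
\[
\sigma^a(\eta)=\log D^a(p,y_0,q,z_0).
\]
Reversing the orientation of a leaf exchanges $\sigma^a$ and $\sigma^{m-a}$.

\begin{remark}
Conventions for the sign of the shears and for the sense of spiraling vary. They must be matched so that the shears enter the length relations with a plus sign, as they do in \cite[Proposition 2.17]{Mar19}. Lemma \ref{lem:fan} confirms this for ours.
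\end{remark}

\section{Sequences of flags}\label{sec:seq}

From now on $(\rho_n)$ and $(r_n)$ are fixed. Flags, numbers and matrices depend on $n$, which we usually omit. For real sequences we write
\begin{itemize}
\item[-] $u\approx v$ if $r_n(u_n-v_n)\to0$;
\item[-] $x\asymp y$ if $x_n/y_n>0$ for all $n$ and $r_n\log(x_n/y_n)\to0$;
\item[-] $x\lesssim y$ if $y_n>0$ for all $n$ and $\limsup_n r_n\log(|x_n|/y_n)\leq0$.
\end{itemize}
These relations are compatible in the obvious way with sums (for $\approx$) and products (for $\asymp$ and $\lesssim$). Since $r_n\log2\to0$, we also have
\begin{equation}\label{eq:rule}
x,x'\lesssim y\ \Longrightarrow\ x+x'\lesssim y,\qquad\qquad 0\leq x\lesssim y\ \Longrightarrow\ x+y\asymp y.
\end{equation}

A sequence of generic triples of flags, or a triangle inscribed in $\bdry$, is \emph{thin} if $T^{abc}\asymp1$ for all $a,b,c$. This does not depend on the order of the flags, and condition (A) says that the triangles of $\kappa$ are thin. A leaf $e$ is \emph{non-negative} if $\liminf_n r_n\sigma^a(e)\geq0$ for all $a$.

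\subsection{Thin triples}

\begin{lem}\label{lem:thin}
A sequence of generic triples is thin if and only if the $f_i^a$ can be chosen so that $\Delta(a,b,c)\asymp1$ for all $a,b,c\geq 0$ with $a+b+c=m$.
\end{lem}

\begin{proof}
Such a choice clearly gives $T^{abc}\asymp1$. Conversely, put $R(a,b)=\Delta(a+1,b,c)/\Delta(a,b+1,c)$ for $a+b+c=m-1$. Then
\[
T^{a,b,m-a-b}=\frac{R(a,b)\,R(a-1,b-1)}{R(a,b-1)\,R(a-1,b)}.
\]
Rescale $f_1^1,\dots,f_1^m$ in turn to make every $R(a,0)$ equal to $1$, and then $f_2^2,\dots,f_2^m$ to make every $R(0,b)$ equal to $1$. If the triple is thin, induction on $a+b$ gives $R(a,b)\asymp1$. Hence $\Delta(a,b,c)\asymp\Delta(m-c,0,c)$, and it remains to rescale each $f_3^c$.
\end{proof}

\subsection{Frames}\label{ssec:frames}

Think of a pair $(p,q)$ of distinct points of $\bdry$ as a chord that we cross with $p$ on our left and $q$ on our right. A third point $o$ is \emph{behind} the chord if $p,o,q$ are in counter-clockwise order, and \emph{ahead} of it otherwise.

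The \emph{frame} $B(p,q;o)$ is the basis $(w_0,\dots,w_{m-1})$ of $\bigwedge^{m-1}\R^m$ in which $w_j$ is the multiple of $f_p^{m-1-j}\wedge f_q^j$ with
\[
w_j\wedge f_o^1=\begin{cases}1&\text{if $o$ is behind,}\\(-1)^j&\text{if $o$ is ahead.}\end{cases}
\]
We view it as a column and index matrices by $0,\dots,m-1$. A frame is well defined up to a common non-zero factor, and $\sim$ denotes equality up to such a factor. By equivariance, $\rho(\gamma)B(p,q;o)\sim B(\gamma p,\gamma q;\gamma o)$.

If $o$ is behind $(p,q)$ and $o'$ is ahead, the first expression in \eqref{eq:double} says that
\begin{equation}\label{eq:edge}
B(p,q;o')\sim\fD\,B(p,q;o),\qquad\fD=\operatorname{diag}(1,\,D^1,\,D^1D^2,\,\dots,\,D^1\cdots D^{m-1}),
\end{equation}
where $D^a=D^a(p,o,q,o')>0$. When the $\log D^a$ are the shears of a leaf $e$, oriented towards its left endpoint $p$, we denote this matrix by $\fD(e)$. Its last diagonal entry is $\exp\sigma(e)$. If $e$ is non-negative, then
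\begin{equation}\label{eq:mono}
\fD(e)_{ii}\lesssim\fD(e)_{jj}\quad\text{for }i\leq j.
\end{equation}

\begin{defin}
A sequence of triangular matrices is \emph{tame} if its entries are non-negative and $\lesssim1$, and its diagonal entries are $\asymp1$.
\end{defin}

\begin{lem}\label{lem:triangle}
Let $o$ be ahead of $(p,q)$. Then
\[
B(p,o;q)\sim\fT\,B(p,q;o)\quad\text{and}\quad B(o,q;p)\sim\fT'\,B(p,q;o),
\]
where $\fT$ is lower triangular, $\fT'$ is upper triangular, and both are non-negative with positive diagonal. If the triangle $(p,o,q)$ is thin, they can be taken tame.
\end{lem}

\begin{proof}
Assume first that the triangle is thin, and normalize $(\xi(p),\xi(o),\xi(q))$ by Lemma \ref{lem:thin}. By \eqref{eq:three}, $w(a,b+1,c)$ is a combination of $w(a+1,b,c)$ and $w(a,b,c+1)$ with coefficients $\asymp1$. By induction on $b$, for $a+b+c=m-1$,
\begin{equation}\label{eq:pascal}
w(a,b,c)=\sum_{j=c}^{b+c}x_j\,w(m-1-j,0,j)\quad\text{with all }x_j\asymp1.
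\end{equation}
Wedge $w(m-1-j,0,j)$ with $f_o^1$, wedge $w(m-1-j,j,0)$ with $f_q^1$, and wedge $w(0,m-1-j,j)$ with $f_p^1$. Up to factors independent of $j$, the results are $\asymp(-1)^j$, $\asymp1$ and $\asymp1$. So these three families are the frames $B(p,q;o)$, $B(p,o;q)$ and $B(o,q;p)$, up to diagonal matrices with entries $\asymp1$. The cases $c=0$ and $a=0$ of \eqref{eq:pascal} now give tame matrices $\fT$ and $\fT'$.

For a general triangle, fix $n$ and apply this to the constant sequence of triples. It is thin because its triple ratios are positive.
\end{proof}

By \eqref{eq:edge}, any two frames on the same chord differ by a positive diagonal matrix, up to a common factor. This gives the following.

\begin{cor}\label{cor:pos}
Let $o$ be ahead of $(p,q)$. Up to a common factor, any frame on $(p,o)$ (resp.\ on $(o,q)$) is obtained from any frame on $(p,q)$ by a non-negative lower (resp.\ upper) triangular matrix with positive diagonal.\qed
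\end{cor}

\subsection{Fans}\label{ssec:fans}

Consider a fan $e_j=(p,y_j)$ accumulating on $\wt\eta=(p,q)$, with leaves oriented towards $p$ and with thin triangles. Let $\gamma$ be the generator of the stabilizer of $\wt\eta$ whose attracting point is $q$, and let $\gamma y_j=y_{j+k}$. Put $B=B(p,y_1;y_0)$ and $B'=B(p,q;y_0)$, using the same vector $f^1_{y_0}$ for both. By \eqref{eq:edge}, Lemma \ref{lem:triangle} and Corollary \ref{cor:pos},
\begin{equation}\label{eq:MN}
\rho(\gamma)B\sim MB,\qquad M=\fT_k\,\fD(e_k)\cdots\fT_1\,\fD(e_1),\qquad B'=NB,
\end{equation}
where the $\fT_i$ and $N$ are lower triangular and the $\fT_i$ are tame. The diagonal entries of $M$ are therefore
\begin{equation}\label{eq:mu}
\mu_j\asymp\prod_{i=1}^k\fD(e_i)_{jj}.
\end{equation}
By Theorem \ref{thm:limit}(ii), the $j$-th element of $B'$ is an eigenvector of $\rho(\gamma)$ whose eigenvalue has modulus $1/\lambda_{j+1}$. So $NMN^{-1}$ is diagonal, and
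\begin{equation}\label{eq:eigen}
NM=\operatorname{diag}(\mu_0,\dots,\mu_{m-1})\,N,\qquad\log\frac{\mu_a}{\mu_{a-1}}=\ell_a(\gamma).
\end{equation}
Comparing with \eqref{eq:mu}, we recover the asymptotic form of the length relations of \cite[Proposition 13]{BD14}.

\begin{lem}\label{lem:fan}
For a fan with thin triangles, $\sigma^a(e_1)+\dots+\sigma^a(e_k)\approx\ell_a(\gamma)>0$ for every $a$.\qed
\end{lem}

\section{The preferred lamination}\label{sec:pref}

\begin{thm}\label{thm:pref}
Let $(\rho_n)$ be of tree-type. Flipping at most one leaf of $\kappa$ in each pair of pants produces a maximal geodesic lamination $\lambda^+$ whose triangles are thin and whose open leaves satisfy $\lim_n r_n\sigma^a(\rho_n,e)\geq0$ for all $a$.
\end{thm}

The next lemma contains the main point.

\begin{lem}\label{lem:flip}
Let $(F_1,F_2,F_3,F_4)$ be a sequence of generic quadruples with $0<D^a\lesssim1$ for all $a$. If $(F_1,F_2,F_3)$ and $(F_1,F_3,F_4)$ are thin, then so are $(F_1,F_2,F_4)$ and $(F_2,F_3,F_4)$, and
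\[
D^a(F_2,F_3,F_4,F_1)\asymp D^{m-a}(F_1,F_2,F_3,F_4)^{-1}.
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:thin} gives one normalization for each of the two thin triples. Take $f_2^\bullet$ and $f_3^\bullet$ from the first, and $f_1^\bullet$ and $f_4^\bullet$ from the second. Then, up to $\asymp$, the determinant $\Delta(a,b,c,0)$ depends only on $a$, and $\Delta(a,0,c,d)$ depends only on $c$. With $\varphi(s)=\Delta(m-s,0,s,0)$, this means that
\begin{equation}\label{eq:ansatz}
\Delta(a,b,c,d)\asymp\varphi(b+c)
\end{equation}
whenever $b=0$ or $d=0$. In particular \eqref{eq:double} gives $D^s\asymp\varphi(s-1)\varphi(s+1)/\varphi(s)^2$, so that
\begin{equation}\label{eq:concave}
0<\varphi(s-1)\varphi(s+1)\lesssim\varphi(s)^2\qquad(1\leq s\leq m-1).
\end{equation}

We prove \eqref{eq:ansatz} for all indices by induction on $b+d$. Let $b,d\geq1$ and $s=b+c$, so that $1\leq s\leq m-1$. Relation \eqref{eq:oct} reads
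\begin{multline*}
\Delta(a+1,b-1,c+1,d-1)\,\Delta(a,b,c,d)\\
=\Delta(a,b,c+1,d-1)\,\Delta(a+1,b-1,c,d)+\Delta(a+1,b,c,d-1)\,\Delta(a,b-1,c+1,d).
\end{multline*}
By induction, the first factor on the left is $\asymp\varphi(s)$, and the two terms on the right are $\asymp\varphi(s+1)\varphi(s-1)$ and $\asymp\varphi(s)^2$. By \eqref{eq:concave} and \eqref{eq:rule}, their sum is $\asymp\varphi(s)^2$. Hence $\Delta(a,b,c,d)\asymp\varphi(s)$.

We now have $\Delta(a,b,0,d)\asymp\varphi(b)$ and $\Delta(0,b,c,d)\asymp\varphi(m-d)$. After rescaling $f_2^\bullet$, respectively $f_4^\bullet$, Lemma \ref{lem:thin} shows that the two new triples are thin. Finally, substitute \eqref{eq:ansatz} in \eqref{eq:double} for the rotated quadruple. The signs due to reordering cancel, and we get
\[
D^a(F_2,F_3,F_4,F_1)\asymp\frac{\varphi(m-a)^2}{\varphi(m-a-1)\,\varphi(m-a+1)}\asymp\frac1{D^{m-a}}.\qedhere
\]
\end{proof}

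\begin{proof}[Proof of Theorem \ref{thm:pref}]
We work in one pair of pants. If its three open leaves are non-negative, we keep them. Otherwise some leaf $e$ has a strictly negative limit in (B), and so all its limits are $\leq0$.

Let $g_2,g_3$ be the boundary components joined by $e$, and let $g_1$ be the third. Flip $e$, that is, replace each of its lifts by the other diagonal of its quadrilateral. These quadrilaterals have disjoint interiors, because the two sides of $e$ lie in different triangles. By Lemma \ref{lem:flip}, the new triangles are thin and the new leaf $f$ satisfies $\sigma^a(f)\approx-\sigma^{m-a}(e)$. So the limits for $f$ exist and are $\geq0$.

Both ends of $f$ spiral onto $g_1$. Thus, for $i=2,3$, the leaf joining $g_1$ to $g_i$ is now the only one spiraling onto $g_i$. By Lemma \ref{lem:fan} with $k=1$, each of its new shears is $\approx$ a simple root length of $g_i$, which is positive. The rescaled lengths converge, by (B) and Lemma \ref{lem:fan} applied to $\kappa$. So the limits for these two leaves also exist and are $\geq0$.
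\end{proof}

\begin{remark}
If infinite limits are allowed in (B), the same proof shows that the open leaves of $\lambda^+$ are non-negative, which is all that \S\ref{sec:length} requires.
\end{remark}

\section{Growth of the Hilbert length}\label{sec:length}

Let $(\rho_n)$ be of tree-type. All shears now refer to $\lambda^+$ and to a fixed family $\cK$ of small transverse arcs.

\begin{defin}\label{def:adapted}
A non-trivial conjugacy class $c$ is \emph{adapted} if it is represented by a closed curve transverse to $\lambda^+$ such that
\begin{itemize}
\item[-] the curve is a concatenation of arcs of $\cK$ and of paths disjoint from the closed leaves;
\item[-] a lift of the curve to $\wt S$ crosses no leaf twice.
\end{itemize}
We then let $\cE$ be the set of leaves crossed by one period of a lift, omitting the open leaves that are crossed along arcs of $\cK$.
\end{defin}

The set $\cE$ is finite, since open leaves accumulate only on closed leaves. A non-trivial class contained in a pair of pants is adapted, with no arcs. One takes its closed geodesic or, for a power of a closed leaf, the projection of a periodic path crossing the leaves of a fan in order.

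\begin{thm}\label{thm:length}
Suppose that either
\begin{enumerate}[a.]
\item $c$ has zero intersection number with the closed leaves, or
\item $c$ is adapted and \eqref{eq:hyp} holds.
\end{enumerate}
Then $\ell_H(\rho_n,c)\approx\sum_{e\in\cE}\sigma(\rho_n,e)$, where $\cE$ is empty if $c$ is trivial.
\end{thm}

The following lemma is needed only in case b. It says that the infinitely many triangles on one side of a closed leaf act as a single tame matrix.

\subsection{Crossing a closed leaf}

\begin{lem}\label{lem:closed}
Let $\wt\eta=(p,q)$ be a lift of a closed leaf of $\lambda^+$, with fans $(p,y_j)$ and $(q,z_j)$. Suppose that $\ell_a(\rho_n,\eta)>C>0$ for all $a$ and $n$. Then there are tame matrices $N$ and $N'$ with
\[
B(p,q;y_0)\sim N\,B(p,y_1;y_0),\qquad B(z_1,q;z_0)\sim N'\,B(p,q;z_0).
\]
\end{lem}

\begin{proof}
Take $M$ and $N$ as in \eqref{eq:MN}. Wedging $B'=NB$ with $f^1_{y_0}$ shows that each row of $N$ has sum $1$. By Corollary \ref{cor:pos}, the entries of $N$ then lie in $[0,1]$ and its diagonal is positive. It remains to show that $1\lesssim N_{aa}$.

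For $b<a$, the $(a,b)$ entry of the matrix identity in \eqref{eq:eigen} is
\[
(\mu_a-\mu_b)\,N_{ab}=\sum_{b<j\leq a}N_{aj}M_{jb}.
\]
The hypothesis gives $\mu_a-\mu_b\geq(1-\exp(-C))\,\mu_a$. The factors of $M$ are lower triangular, so for $j\leq a$ the entry $M_{jb}$ involves only entries of these factors with indices $\leq a$. Hence $M_{jb}\lesssim\mu_a$, by tameness, \eqref{eq:mono} and \eqref{eq:mu}. Descending induction on $b$ now gives $N_{ab}\lesssim N_{aa}$. Summing over $b$, we get $1\lesssim N_{aa}$.

The same argument on the other side of $\wt\eta$ gives a tame $N''$ with $B(q,p;z_0)\sim N''B(q,z_1;z_0)$. Exchanging the endpoints of a chord only reverses the order of a frame and changes some signs. So we can take for $N'$ the inverse of $N''$, with rows and columns reversed and some signs changed. By the cofactor formula its entries are $\lesssim1$, and its diagonal entries have absolute value $\asymp1$. By Corollary \ref{cor:pos}, one of $\pm N'$ is non-negative, and hence tame.
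\end{proof}

\subsection{The spectral radius}

\begin{proof}[Proof of Theorem \ref{thm:length}]
We may assume that $c$ is non-trivial, so that it is adapted in both cases. Follow a lift of the curve from a triangle $t_0$ to $\gamma t_0$, where $\gamma\in c$. Each triangle that it visits, other than those crossed entirely by an arc of $\cK$, is entered through one side and left through another. Attach to each of these two sides the frame given by the direction of travel and the opposite vertex. Consecutive frames are related as follows.
\begin{itemize}
\item[-] Across a triangle, by a tame matrix (Lemma \ref{lem:triangle}).
\item[-] Across an open leaf $e\in\cE$, by $\fD(e)$ (Equation \eqref{eq:edge}).
\item[-] Along an arc of $\cK$ crossing $\wt\eta\in\cE$, by $N'\,\fD(\wt\eta)\,N$ with $N$ and $N'$ tame (Lemma \ref{lem:closed}).
\end{itemize}
If $B$ is the frame with which we leave $t_0$, it follows that $\rho(\gamma)B\sim AB$. Here $A$ is a product of a fixed number of tame matrices and of the matrices $\fD(e)$, $e\in\cE$. All the leaves of $\cE$ are non-negative.

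Put $L=\exp\sum_{e\in\cE}\sigma(e)$. By \eqref{eq:mono} and \eqref{eq:rule}, every entry of $A$ is $\lesssim L$. Since the factors are non-negative, the last diagonal entry of $A$ is at least the product of their last diagonal entries, which is $\asymp L$. The spectral radius $\varrho$ of a non-negative $m\times m$ matrix is at least any diagonal entry, and at most $m$ times the largest entry. Therefore
\[
\log\varrho(A)\approx\sum_{e\in\cE}\sum_{a=1}^{m-1}\sigma^a(e),\qquad\text{while}\qquad\log\det A\approx\sum_{e\in\cE}\sum_{a=1}^{m-1}(m-a)\,\sigma^a(e).
\]
Up to a scalar, the transpose of $A$ represents the action of $\rho(\gamma)$ on $\bigwedge^{m-1}\R^m$, whose eigenvalues have moduli $1/\lambda_1,\dots,1/\lambda_m$. Thus
\[
-\log\lambda_m=\log\varrho(A)-\frac1m\log\det A\approx\sum_{e\in\cE}\sum_{a=1}^{m-1}\frac am\,\sigma^a(e).
\]
Traveling along the curve backwards replaces $\gamma$ by $\gamma^{-1}$ and $\sigma^a$ by $\sigma^{m-a}$. This gives
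\[
\log\lambda_1\approx\sum_{e\in\cE}\sum_{a=1}^{m-1}\frac{m-a}m\,\sigma^a(e).
\]
Adding the last two estimates proves the theorem.
\end{proof}

\begin{remark}
The proof allows a different arc at each crossing of a closed leaf. Using short subarcs of its own closed geodesic makes any class crossing $\cP$ adapted. So the formula holds for every such class, provided that the shears of the closed leaves are measured along these subarcs and \eqref{eq:hyp} holds for them. The appendix shows that it is not enough to assume \eqref{eq:hyp} for one fixed family of arcs.
\end{remark}

\appendix
\section{A curve for which the formula fails}\label{sec:example}

Choose $\cP$ so that two boundary components of some pair of pants $P$ are glued to each other along a closed leaf $\eta$. Fix any family $\cK$ and an irrational number $\theta>0$. Let $X_n$ be the hyperbolic structure in which every open leaf of $\kappa$ has shear $n$ and every closed leaf has shear $\theta n$. It exists because all the resulting pairs of pants have boundary lengths $2n$, and they can be glued with arbitrary twists.

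Let $\rho_n\in\mathsf{Hit}_m(S)$ be the corresponding Fuchsian representation. Its triangle parameters vanish, each $\sigma^a$ is the hyperbolic shear, and each $\ell_a$ is the hyperbolic length. With $r_n=1/n$, the sequence is of tree-type, it satisfies \eqref{eq:hyp}, and $\lambda^+=\kappa$, both here and in \cite{Mar19}. For $m=3$, the next statement therefore contradicts \cite[Theorem 1.5]{Mar19}.

\begin{prop}
There is a class $c$ for which $\lim_n r_n\ell_H(\rho_n,c)$ exists and is finite, but differs from $\lim_n r_n\sum_{e\in\cE}\sigma(\rho_n,e)$ for every finite set $\cE$ of leaves of $\wt\kappa$.
\end{prop}

\begin{proof}
The limit attached to a finite set of leaves has the form $(m-1)(i+j\theta)$ with integers $i,j\geq0$. As $\theta$ is irrational, it suffices to find $c$ whose limit has this form with $j=-1$.

Work in the upper half-plane, where $D^a(\infty,y,0,z)=-y/z$. If the vertex of a fan of $X_n$ is placed at $\infty$, the gaps between consecutive leaves shrink by the factor $\exp(-n)$ towards the closed leaf.

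Lift the leaf of $P$ that joins the two sides of $\eta$. Its endpoints $p$ and $q'$ belong to two lifts $(p,q)$ and $(p',q')$ of $\eta$ bounding a lift of $P$, and they are the vertices of the corresponding fans. Normalize
\[
p=\infty,\qquad q=0,\qquad q'=-1,\qquad p'=-1-x\quad(x>0).
\]
The leaves of the fan at $p$ end at the points $-\exp(ln)$, $l\in\Z$. Since $\eta$ has shear $\theta n$, the leaves of the fan at $q$ end at the points $\exp((l-\theta)n)$, $l\in\Z$. In both fans the label $l$ of a given leaf does not depend on $n$.

The fan at $q'$ has consecutive leaves ending at $\infty$ and $-\exp(n)$, and it accumulates on $(p',q')$. The map $u\mapsto-1/(u+1)$ sends $q'$ to $\infty$, and it sends $\infty$, $-\exp(n)$, $p'$ to $0$, $1/(\exp(n)-1)$, $1/x$. Summing the geometric series of gaps gives
\[
x=(\exp(n)-1)(1-\exp(-n)).
\]

Since the two sides of $\eta$ are glued, some $\gamma\in\pi_1(S)$ has $\gamma p'=p$ and $\gamma q'=q$. It sends the leaf $(q',p)$ into the fan at $q$, so $\gamma p=z=\exp((l-\theta)n)$ for an integer $l$ independent of $n$. Composing $\gamma$ with an element of the stabilizer of $(p,q)$ changes $l$ by an arbitrary even integer, so we may assume $l>1+\theta$. These three values determine $\gamma$, and hence its translation length $\ell$ in $X_n$:
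\[
\gamma(u)=\frac{z(u+1)}{u+1+x},\qquad2\cosh\frac\ell2=\frac{z+1+x}{\sqrt{zx}}.
\]
Therefore $\ell/n\to l-1-\theta$. The class $c$ of $\gamma$ has $\lim_n r_n\ell_H(\rho_n,c)=(m-1)(l-1-\theta)$, as required.
\end{proof}

\end{document}
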